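\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\newcommand{\loglap}{L_{\Delta}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title[Complete small order asymptotics for the fractional Laplacian]
{Complete small order asymptotics and optimal uniform boundary decay
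for the fractional Dirichlet eigenvalue problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Feulefack, Jarohs and Weth expanded the Dirichlet eigenvalues of $(-\Delta)^s$ in a
bounded Lipschitz set to first order as $s\to0^+$. We expand every eigenvalue, and a
corresponding eigenfunction, to all orders, and we show that the eigenvalue is the Borel
sum of its series. For a class of sets containing all $C^{1,\alpha}$ sets, convex sets and
Lipschitz polyhedra, we find the leading growth of the coefficients. It is factorial, so the
series diverges for every eigenvalue. We also prove that, in an arbitrary bounded open set,
the $k$-th eigenfunctions are bounded for all $s\in(0,1)$ by a fixed multiple of the
principal eigenfunction of the logarithmic Laplacian. In Lipschitz sets we determine this
function up to constants. This proves a conjecture of Feulefack, Jarohs and Weth on uniform
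boundary decay, with the optimal rate and without their exterior sphere condition.
\end{abstract}

\maketitle

{\footnotesize
\textit{Keywords:} Logarithmic Laplacian, fractional eigenvalues, Borel summability,
divergent perturbation series, boundary decay.}

\section{Introduction}

Let $\Omega\subset\R^N$ be a nonempty bounded open set. For $s\in(0,1)$, the fractional
Laplacian $(-\Delta)^s$ is the operator with symbol $|\xi|^{2s}$, and the problem
\begin{equation}\label{eq:frac}
(-\Delta)^s\phi=\lambda\phi\quad\text{in }\Omega,\qquad \phi=0\quad\text{in }\Omega^c
\end{equation}
has eigenvalues $0<\lambda_{1,s}<\lambda_{2,s}\le\dots$, each of which tends to $1$ as
$s\to0^+$. The next term is described by the logarithmic Laplacian $\loglap$ of Chen and
Weth \cite{CW}, whose symbol is $2\log|\xi|$. We write
$\lambda_{1,L}<\lambda_{2,L}\le\dots$ for the eigenvalues of
\begin{equation}\label{eq:log}
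\loglap\phi=\lambda\phi\quad\text{in }\Omega,\qquad \phi=0\quad\text{in }\Omega^c,
\end{equation}
and $\phi_{k,s}$, $\phi_{k,L}$ for real $L^2$-normalized eigenfunctions of the two problems.
For Lipschitz sets, Feulefack, Jarohs and Weth \cite[Theorem 1.1]{FJW} proved that
\begin{equation}\label{eq:first}
\lambda_{k,s}=1+s\lambda_{k,L}+o(s)\qquad\text{as }s\to0^+,
\end{equation}
the case $k=1$ being due to \cite{CW}. They also showed that the $\phi_{k,s}$,
$s\le\frac14$, are uniformly bounded and converge locally uniformly along subsequences.
Under an exterior sphere condition they obtained uniform convergence. In
\cite[Remark 1.2(iii)]{FJW} they asked for the optimal $s$-independent rate of boundary
decay, and they conjectured a majorant of order $(-\log\dist(x,\Omega^c))^{-\tau}$ for some
$\tau>0$.

Several related results have appeared since then. For the limit problem,
Hern\'andez-Santamar\'ia, L\'opez R\'ios and Salda\~na \cite{HLS} found the optimal exponent
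$\tau=\frac12$ under a uniform exterior sphere condition, and Sen \cite{Sen} proved finer
boundary regularity in $C^{1,1}$ domains. Estimates of this type for L\'evy processes in
smooth sets go back to \cite{GR,BGR}. Concerning higher order terms, Chen \cite{Ch} expanded
$(-\Delta)^su$ in $s$ for a fixed regular function $u$. The closest spectral result we know
is due to Daoud and Hajaiej \cite[Theorem 1.8(iii)]{DH}. For the symbol
$|\xi|^{2s}\log|\xi|^2$ in Lipschitz domains they obtain eigenvalues of the form
$\lambda_{k,L}+sb_k+o(s)$, where $b_k$ is an eigenvalue of the form
$\|\loglap u\|^2_{L^2(\R^N)}$ on the limiting eigenspace. This is the analogue of one further
term in \eqref{eq:first}.

Here we continue \eqref{eq:first} to all orders, study the convergence of the resulting
series, and determine the optimal uniform boundary decay.

Both problems are understood weakly, with the forms
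\[
\cE_s(u,v)=\int_{\R^N}|\xi|^{2s}\hat u\,\overline{\hat v}\,d\xi,\qquad
\cE_L(u,v)=\int_{\R^N}2\log|\xi|\,\hat u\,\overline{\hat v}\,d\xi .
\]
Their domains $\cH^s_0(\Omega)$ and $\cH^0_0(\Omega)$ are the closures of
$C_c^\infty(\Omega)$ in $H^s(\R^N)$ and in the norm
$(\int\log(2+|\xi|)|\hat u|^2)^{1/2}$, respectively. For Lipschitz sets they consist of all
functions of finite norm which vanish outside $\Omega$, as in \cite{FJW}; see
\cite[Theorem 3.1]{CW} for $s=0$. Both forms decrease strictly when a sign changing $u$ is
replaced by $|u|$. So the first eigenvalues are simple, and we take
$\phi_{1,s},\phi_{1,L}\ge0$.

One of our statements uses the following condition on the outer normal $\nu$ of a Lipschitz
set.
\begin{itemize}
\item[(N)] There are $\alpha\in(0,1]$, $C>0$ and, for each $r\in(0,1]$, a vector field
$\nu_r$ on $\R^N$ with Lipschitz constant at most $C/r$ and
$\|\nu-\nu_r\|_{L^1(\partial\Omega)}\le Cr^\alpha$.
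\end{itemize}
By mollification in charts, (N) holds if $\partial\Omega$ is locally the graph of a Lipschitz
function whose gradient lies in $W^{\alpha,1}$ for some $\alpha>0$. This covers
$C^{1,\alpha}$ sets, convex sets and Lipschitz polyhedra.

\begin{thm}\label{thm:A}
Let $\Omega$ be a bounded open Lipschitz set, $k\in\N$ and $\tau\in(0,\frac12)$. There exist
$s_0,C>0$, numbers $\lambda_k^{(n)}$, functions $\phi_k^{(n)}\in H^\tau(\R^N)$ and a choice of
the eigenfunctions $\phi_{k,s}$ with the following properties.
\begin{enumerate}
\item[(i)] For all $n\ge1$ and $s\in(0,s_0)$,
\[
\Bigl|\lambda_{k,s}-\sum_{j=0}^{n-1}\lambda_k^{(j)}s^j\Bigr|
+\Bigl\|\phi_{k,s}-\sum_{j=0}^{n-1}\phi_k^{(j)}s^j\Bigr\|_{H^\tau(\R^N)}\le C^n\,n!\,s^n .
\]
Here $\phi_{k,L}:=\phi_k^{(0)}$ is a normalized eigenfunction of \eqref{eq:log} for
$\lambda_{k,L}$, and
\[
\lambda_k^{(0)}=1,\qquad\lambda_k^{(1)}=\lambda_{k,L},\qquad
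\lambda_k^{(2)}=\tfrac12\|\loglap\phi_{k,L}\|_{L^2(\R^N)}^2 .
\]
\item[(ii)] The function $\mathcal B_k(t)=\sum_n\lambda_k^{(n)}t^n/n!$ extends
holomorphically to a neighborhood of $[0,\infty)$, and
$\lambda_{k,s}=\frac1s\int_0^\infty e^{-t/s}\mathcal B_k(t)\,dt$ for $s\in(0,s_0)$.
\item[(iii)] If $\Omega$ satisfies {\rm(N)}, then the limit
\begin{equation}\label{eq:Gamma}
\Gamma_k=\lim_{\rho\to\infty}\rho\int_{|\xi|>\rho}2\log|\xi|\,|\hat\phi_{k,L}(\xi)|^2\,d\xi
\end{equation}
exists in $(0,\infty)$, and
\begin{equation}\label{eq:growth}
\lambda_k^{(n+1)}=-\frac{(n-1)!}{\pi^n}
\Bigl(2\Gamma_k\,e^{-\lambda_{k,L}/2}\cos\frac{n\pi}2+O\Bigl(\frac1n\Bigr)\Bigr)
\qquad\text{as }n\to\infty .
\end{equation}
In particular, $\sum_n\lambda_k^{(n)}s^n$ diverges for every $s\ne0$, and
$s\mapsto\lambda_{k,s}$ has no analytic continuation to a neighborhood of $0$.
\end{enumerate}
\end{thm}

The eigenvalue $\lambda_{k,L}$ may be multiple. Our second theorem needs no assumption on
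the boundary. We put $C_0(\Omega)=\{u\in C(\R^N):u=0\text{ in }\Omega^c\}$.

\begin{thm}\label{thm:B}
Let $\Omega$ be any bounded open set, let $k\in\N$, and let the $\phi_{k,s}$ be chosen
arbitrarily.
\begin{enumerate}
\item[(i)] The expansion \eqref{eq:first} holds. Every sequence $s_n\to0^+$ has a subsequence
along which $\phi_{k,s_n}$ converges to an eigenfunction $\phi_{k,L}$ in $L^p(\Omega)$ for
$p<\infty$ and in $C^\infty_{loc}(\Omega)$.
\item[(ii)] The function $\phi_{1,L}$ is bounded, and there is $C=C(N,\Omega,k)$ with
\[
|\phi_{k,s}|\le C\phi_{1,L}\qquad\text{in $\Omega$ for all }s\in(0,1).
\]
This majorant is optimal, since $\sup_{0<s<s_0}\phi_{1,s}\ge\phi_{1,L}$ for every
$s_0\in(0,1)$.
\item[(iii)] If $\phi_{1,L}\in C_0(\Omega)$, then $\{\phi_{k,s}:0<s<1\}$ is relatively
compact in $C_0(\Omega)$, and the convergence in {\rm(i)} is uniform. Conversely, if
$\{\phi_{1,s}:0<s\le\frac14\}$ is a relatively compact subset of $C_0(\Omega)$, then
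$\phi_{1,L}\in C_0(\Omega)$.
\end{enumerate}
\end{thm}

To make the majorant explicit, let $\delta(x)=\dist(x,\Omega^c)$ and, for $x\in\R^N$ and
$r\ge0$,
\[
W(x,r)=\exp\Bigl(-\frac1{\omega_{N-1}}\int_{\Omega^c\cap\{r<|x-y|<1\}}
\frac{dy}{|x-y|^N\log(e/|x-y|)}\Bigr),\qquad W(x)=W(x,0).
\]
For the lower bound we assume that
\begin{equation}\label{eq:P}
\int_{\Omega\cap B_r(x)}\log^+\frac r{\delta(y)}\,dy\le Cr^N
\qquad\text{for all }x\in\R^N,\ r>0 .
\end{equation}
This holds whenever $\partial\Omega$ lies in finitely many Lipschitz graphs, because then
$|\{y\in\Omega\cap B_r(x):\delta(y)<\eps r\}|\le C\eps r^N$.

\begin{thm}\label{thm:C}
Let $\Omega$ be a bounded open set.
\begin{enumerate}
\item[(i)] There is $C>0$ with $\phi_{1,L}(x)\le C\,W(x_0,|x-x_0|)$ for all $x\in\Omega$ and
$x_0\in\R^N$. In particular, $\phi_{1,L}\in C_0(\Omega)$ if $W=0$ on $\partial\Omega$.
\item[(ii)] If \eqref{eq:P} holds, then $C^{-1}W\le\phi_{1,L}\le CW$ in $\Omega$ for some
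$C>0$, and $\phi_{1,L}\in C_0(\Omega)$ if and only if $W=0$ on $\partial\Omega$.
\end{enumerate}
\end{thm}

The conjecture of \cite{FJW} follows. By the aperture of a cone we mean the fraction of the
unit sphere which it occupies.

\begin{cor}\label{cor:D}
Let $\Omega$ be a bounded open set with a uniform exterior cone condition of aperture
$\tau>0$, for instance a Lipschitz set. Then the convergence in Theorem~\ref{thm:B}{\rm(i)}
is uniform, and
\begin{equation}\label{eq:decay}
|\phi_{k,s}(x)|\le C_k\Bigl(1+\log^+\frac1{\delta(x)}\Bigr)^{-\tau}
\qquad\text{for all }x\in\Omega,\ s\in(0,1).
\end{equation}
Under a uniform exterior sphere condition, \eqref{eq:decay} holds with $\tau=\frac12$. If
$\Omega$ is Lipschitz and $\Omega^c$ coincides near a boundary point with a cone of aperture
$\tau$ with vertex at that point, then \eqref{eq:decay} fails for $k=1$ and every exponent
larger than $\tau$.
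\end{cor}

\begin{remark}
(i) The exponent $\frac12$ does not extend to Lipschitz sets. In an L-shaped planar domain the
optimal exponent is $\frac14$.

(ii) Compactness in $C_0(\Omega)$ can fail. For
$\Omega=B_1\setminus\{x_1\ge0,\ |x_2|\le x_1^2\}\subset\R^2$, condition \eqref{eq:P} holds and
$W(0)>0$.

(iii) We expect the series in Theorem~\ref{thm:A} to diverge for every Lipschitz set, but we
prove this only under (N). The power $r^\alpha$ in (N) is what makes the error terms in
Section~\ref{sec:growth} exponentially small.
\end{remark}

We now describe the proofs. In Section~\ref{sec:dom} we show that $|\phi_{k,s}|$ is a
subsolution for $\loglap$ itself. This is a pointwise version of the subordination arguments
used for eigenvalues in \cite{CS}, and it reduces all boundary estimates to $s=0$.
Section~\ref{sec:bdry} contains the barriers for that case. In Section~\ref{sec:exp} we freeze
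the symbol above the frequency $e^{\ell/2}$. The frozen problem is holomorphic in $s$ in a disc
of radius almost $2\pi/\ell$, and it changes exponentially little with $\ell$. In
Section~\ref{sec:growth} we compute this change to leading order. It has poles near
$s=\pm2\pi i/\ell$, which produce \eqref{eq:growth}. Section~\ref{sec:end} assembles the
results.

\medskip
\textbf{Notation.} The Fourier transform is unitary, $\omega_{N-1}=|S^{N-1}|$,
$\la\xi\ra=(1+|\xi|^2)^{1/2}$ and $u^\pm=\max\{\pm u,0\}$. The pairing
$\la u,v\ra=\int_{\R^N}uv$ is \emph{bilinear}, also for complex functions. Functions on
$\Omega$ are extended by zero. We write $b(D)$ for the multiplier with symbol $b(\xi)$, and
$f(L)$ for the one with symbol $f(2\log|\xi|)$. Finally,
\[
a_s(y)=\frac{e^{sy}-1}s,\qquad a_0(y)=y,\qquad
E_{k,s}=\frac{\lambda_{k,s}-1}s,\qquad E_{k,0}=\lambda_{k,L},\qquad\phi_{k,0}=\phi_{k,L},
\]
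so that $a_s(L)\phi_{k,s}=E_{k,s}\phi_{k,s}$ in $\Omega$ for $s\in[0,1)$.

\section{First order expansion and domination of eigenfunctions}\label{sec:dom}

In this section and the next, $\Omega$ is an arbitrary bounded open set and $k$ is fixed. We
begin with the convergence statements. For $s=0$, interior smoothness is known from \cite{FJ}.

\begin{lemma}\label{lem:first}
We have $\Lambda:=\sup_{0\le s<1}|E_{k,s}|<\infty$ and $E_{k,s}\to\lambda_{k,L}$ as
$s\to0^+$. The functions $\phi_{k,s}$, $s\in[0,1)$, form a relatively compact set in
$L^2(\Omega)$ and in $C^\infty_{loc}(\Omega)$. Their limit points as $s\to0^+$ are normalized
eigenfunctions for $\lambda_{k,L}$.
\end{lemma}

\begin{proof}
The number $E_{k,s}$ is the infimum, over $k$-dimensional spaces
$V\subset C_c^\infty(\Omega)$, of the maximum of $\la a_s(L)u,u\ra$ on the $L^2$-unit sphere of
$V$. Since $a_s(y)\le a_1(y)$ and $a_s(y)$ decreases to $y$ as $s\downarrow0$, the claims on
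$E_{k,s}$ follow. Also $\cE_L(\phi_{k,s},\phi_{k,s})\le E_{k,s}$. So the $\phi_{k,s}$ are
bounded in $\cH^0_0(\Omega)$, which embeds compactly in $L^2(\Omega)$ by the
Kolmogorov--Riesz theorem. Testing with $C_c^\infty(\Omega)$ identifies the limit points.

For the interior bounds, fix a smooth function $y(\xi)\ge\Lambda+1$ which equals $2\log|\xi|$
for large $|\xi|$, and put $b_s(\xi)=a_s(y(\xi))-E_{k,s}\ge1$. On $[0,\infty)$ we have
$0\le a_s^{(j)}\le1+a_s$ for $j\ge1$. Hence
$|\partial^\gamma(1/b_s)|\le C_\gamma\la\xi\ra^{-|\gamma|}$ uniformly in $s$. Away from the
origin, the kernel of $b_s(D)^{-1}$ and all its derivatives are therefore bounded and rapidly
decreasing, uniformly in $s$. The distributions $g_s=(a_s(L)-E_{k,s})\phi_{k,s}$ are bounded in
$H^{-2}(\R^N)$ and vanish in $\Omega$, so $b_s(D)^{-1}g_s$ is bounded in
$C^\infty_{loc}(\Omega)$. The Fourier transform of $\phi_{k,s}-b_s(D)^{-1}g_s$ is supported in
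a fixed ball and bounded in $L^1$. Thus the $\phi_{k,s}$ are bounded in
$C^\infty_{loc}(\Omega)$.
\end{proof}

We will use the following standard fact for $s\in[0,1)$. If $u\in\cH^s_0(\Omega)$, and if $v$
has finite norm and $0\le v\le|u|$, then $v\in\cH^s_0(\Omega)$. Indeed, if
$u_n\in C_c^\infty(\Omega)$ tends to $u$, then the functions $\min\{v,|u_n|\}$ have compact
support in $\Omega$, are bounded in norm and tend to $v$ in $L^2$. Inequalities for operators
are meant weakly, tested with nonnegative elements of $\cH^0_0(\Omega)$.

\begin{lemma}\label{lem:sub}
For $s\in(0,1)$, the function $u=|\phi_{k,s}|$ satisfies
$\loglap u\le s^{-1}(\log\lambda_{k,s})\,u\le\Lambda u$ in $\Omega$.
\end{lemma}

\begin{proof}
Write $\lambda=\lambda_{k,s}$. For $t>0$, the resolvent $R_t=(t+(-\Delta)^s)^{-1}$ on $\R^N$
preserves positivity, so $w=(t+\lambda)R_tu\ge0$. The functions $v=(\pm\phi_{k,s}-w)^+$ belong
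to $\cH^s_0(\Omega)$, and
\[
\cE_s(v,v)+t\|v\|_2^2\le\cE_s(\pm\phi_{k,s}-w,v)+t\la\pm\phi_{k,s}-w,v\ra
=(t+\lambda)\la\pm\phi_{k,s}-u,v\ra\le0 .
\]
Hence $u\le(t+\lambda)R_tu$ in $\R^N$. We now use
$\log\frac x\lambda=\int_0^\infty\bigl(\frac1{t+\lambda}-\frac1{t+x}\bigr)dt$ with
$x=|\xi|^{2s}$. For fixed $\xi$ the integrand has one sign, so Fubini's theorem applies. For
$0\le v\in\cH^0_0(\Omega)$ it gives
\[
s\,\cE_L(u,v)-\log\lambda\,\la u,v\ra
=\int_0^\infty\Bigl\la\frac u{t+\lambda}-R_tu,\,v\Bigr\ra dt\le0 .
\]
Finally, $\log\lambda\le\lambda-1\le s\Lambda$.
\end{proof}

Let $J(z)=\omega_{N-1}^{-1}|z|^{-N}$, $J_r=J1_{B_r}$ and
$K_ru(x)=\int(u(x)-u(y))J_r(x-y)\,dy$. We write $K=K_1$. By \cite[Theorem 1.1]{CW}, there is a
constant $\rho_N$ with
\begin{equation}\label{eq:split}
\loglap u=2K_ru+(\rho_N-2\log r)u-2(J-J_r)*u\qquad\text{for every }r>0 .
\end{equation}

\begin{lemma}\label{lem:mp}
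Let $b>0$, and let $w$ be a bounded function with
$\iint(w(x)-w(y))^2J_1(x-y)\,dx\,dy<\infty$ and $w^+\in\cH^0_0(\Omega)$. Suppose that
$(K+b)w\le f$ in $\Omega$, where $f\in L^2(\Omega)$ and $f\le J_1*w^-$ a.e.\ on $\{w>0\}$. Then
$w\le0$.
\end{lemma}

\begin{proof}
Testing with $w^+$ gives
$\la Kw^+,w^+\ra+\la J_1*w^-,w^+\ra+b\|w^+\|_2^2\le\la f,w^+\ra$, and the first term is
nonnegative.
\end{proof}

Theorems~\ref{thm:B} and \ref{thm:C} are invariant under dilations of $\Omega$, up to the
values of the constants. Until the end of Section~\ref{sec:bdry} we may therefore assume that
\begin{equation}\label{eq:spread}
\int_{B_1(x)}\phi_{1,L}^2\,dy\le\tfrac12\qquad\text{for all }x\in\R^N .
\end{equation}

\begin{thm}\label{thm:dom}
There are $M,c_0>0$ and $b_0\ge1$ with
\begin{equation}\label{eq:phi1}
\phi_{1,L}\le M,\qquad K\phi_{1,L}\le M,\qquad(K+b_0)\phi_{1,L}\ge c_0\qquad\text{in }\Omega .
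\end{equation}
Moreover, $|\phi_{k,s}|\le C\phi_{1,L}$ with $C$ independent of $s\in(0,1)$.
\end{thm}

\begin{proof}
Let $u=|\phi_{k,s}|$ or $u=\phi_{1,L}$. In both cases $\loglap u\le\Lambda u$. We bound $u$ by
the kernel splitting of \cite[Section 3]{FJW}. Choose $r$ with $\rho_N-2\log r\ge\Lambda+2$. By
\eqref{eq:split}, $K_ru+u\le M_0:=\|J-J_r\|_2$, and testing with $(u-M_0)^+$ gives $u\le M_0$.
Then \eqref{eq:split} with $r=1$ gives $Ku\le M$ for some $M\ge M_0$ independent of $s$.

By \eqref{eq:spread}, $\int_{B_1(x)^c}\phi_{1,L}\ge1/(2M)$. As $\Omega$ is bounded, this gives
$(J-J_1)*\phi_{1,L}\ge c_0>0$ in $\Omega$. The last inequality in \eqref{eq:phi1} now follows
from \eqref{eq:split} if $2b_0\ge\rho_N-\lambda_{1,L}$. With $C=(1+b_0)M/c_0$ we get
$(K+b_0)(|\phi_{k,s}|-C\phi_{1,L})\le0$, and Lemma~\ref{lem:mp} applies.
\end{proof}

\section{Optimal boundary decay}\label{sec:bdry}

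We now estimate $\phi_{1,L}$ from both sides. Fix $x_0\in\R^N$ and translate it to the origin;
no constant will depend on $x_0$. Let $\mu(t)\in[0,1]$ be the fraction of the sphere
$\{|x|=e^{-t}\}$ which lies in $\Omega^c$. Then
\[
W(x_0,e^{-T})=\exp\Bigl(-\int_0^T\frac{\mu(t)}{1+t}\,dt\Bigr)\qquad\text{for }T\ge0 .
\]
Replacing $1+t$ by $b+t$, where $b\ge1$, multiplies this expression by a factor in $[1,b]$.

\begin{prop}\label{prop:up}
We have $\phi_{1,L}(x)\le C\,W(x_0,|x-x_0|)$ for $x\in\Omega$.
\end{prop}

\begin{proof}
For $b\ge1$ put $f(T)=\exp(-\int_0^T\frac{\mu(t)}{b+t}dt)$ and $v(x)=f(\log^+\frac1{|x|})$.
Then $0<v\le1$, $|\nabla v(x)|\le1/|x|$, and differentiation shows that
\begin{equation}\label{eq:ode}
(b+T)f(T)=b+\int_0^T(1-\mu)f\,dt .
\end{equation}
Since $\int|v(x)-v(y)|J_1(x-y)\,dy\le C(1+\log^+\frac1{|x|})$ and $v=1$ outside $B_1$, the
function $v$ has finite energy, and $Kv$ has the same meaning pointwise and weakly. For
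$x\in\Omega\setminus\{0\}$ consider
\[
I(x):=Kv(x)+J_1*(v1_{\Omega^c})(x)=\int\bigl(v(x)-1_\Omega(y)v(y)\bigr)J_1(x-y)\,dy .
\]
Let $|x|=e^{-T}<1$. The region $|y-x|<|x|/2$ contributes at least $-C$. The kernels
$1_{\{|x|/2<|y-x|<1\}}J(x-y)$ and $1_{\{|x|<|y|<1\}}J(y)$ differ by at most $C$ in $L^1(dy)$,
because $|J(x-y)-J(y)|\le C|x||y|^{-N-1}$ for $|y|\ge2|x|$. Hence, with $C_0=C_0(N)$,
\[
I(x)\ge Tf(T)-\int_0^T(1-\mu)f\,dt-C_0=b-bv(x)-C_0
\]
by \eqref{eq:ode}. We choose $b=C_0+1$ and obtain $I+bv\ge1$. This also holds for $|x|\ge1$,
where $v(x)=1$ and $I(x)\ge0$.

Let $A=(1+b)M$ and $w=\phi_{1,L}-Av$. By \eqref{eq:phi1},
\[
(K+b)w\le A\bigl(1-(K+b)v\bigr)\le A\,J_1*(v1_{\Omega^c})\le J_1*w^-\qquad\text{in }\Omega .
\]
Lemma~\ref{lem:mp} gives $\phi_{1,L}\le Av$. The case $x=x_0$ follows by continuity.
\end{proof}

\begin{prop}\label{prop:low}
Assume \eqref{eq:P} and put $\omega(x)=\log^+(|x-x_0|/\delta(x))$. There is $c>0$ with
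\[
\phi_{1,L}(x)\ge c\,\frac{W(x_0,|x-x_0|)}{1+\omega(x)}\qquad\text{for }x\in\Omega\cap B_1(x_0).
\]
\end{prop}

\begin{proof}
Let $b=b_0+2$. For $x\in\Omega$ with $0<|x|<1$ put $d=\min\{\delta(x),|x|\}$ and
\[
h(x)=b-\log d=b+\log\tfrac1{|x|}+\omega(x).
\]
The function $\eta(y)=(1-2|y-x|/d)^+$ satisfies $K\eta\le2-\log d$, so
$(K+b_0)\eta\le h(x)$. Its support lies in $\Omega\cap B_{2|x|}$. We claim that
\begin{equation}\label{eq:step}
\phi_{1,L}(x)\ge A:=\frac1{h(x)}\Bigl(c_0+\inf_{|y|\le2|x|}
\int_{3|x|<|z|<1}\phi_{1,L}(z)J_1(y-z)\,dz\Bigr).
\end{equation}
Indeed, $w=A\eta-\phi_{1,L}$ satisfies $(K+b_0)w\le Ah(x)-c_0$ by \eqref{eq:phi1}, and the
right side is at most $J_1*w^-$ on the support of $\eta$. So $w\le0$ by Lemma~\ref{lem:mp}.

Let $p(t)$ be the mean of $1_\Omega/h$ over $\{|z|=e^{-t}\}$, and let
$g(T)=\exp\int_0^Tp\,dt$. Define $v(x)=1_\Omega(x)\,g(\log\frac1{|x|})/h(x)$ for $0<|x|<1$.
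As $p(t)\le1/(b+t)$, we have $v\le1$. Comparing kernels as in the previous proof, we find for
$|x|=e^{-T}$ and $|y|\le2|x|$ that
\[
\int_{3|x|<|z|<1}v(z)J_1(y-z)\,dz\ge\int_0^Tgp\,dt-C_1=g(T)-1-C_1,\qquad C_1=C_1(N).
\]
Put $\eps=c_0/(1+C_1)$. If $\phi_{1,L}\ge\eps v$ on $\{3|x|<|z|<1\}$, then \eqref{eq:step}
gives $\phi_{1,L}(x)\ge\eps v(x)$. The assumption is empty for $|x|\ge\frac13$. By induction
over the annuli $3^{-j-1}\le|x|<3^{-j}$, we get $\phi_{1,L}\ge\eps v$ in $B_1\setminus\{0\}$.

Let $\bar\omega(t)$ be the mean of $1_\Omega\,\omega$ over $\{|z|=e^{-t}\}$. Then
\begin{equation}\label{eq:omega}
p(t)\ge\frac{1-\mu(t)}{b+t}-\frac{\bar\omega(t)}{(b+t)^2},\qquad
\int_j^{j+1}\bar\omega\,dt\le C\quad\text{for all }j\ge0,
\end{equation}
the second bound being \eqref{eq:P} with $r=e^{-j}$. Hence $g(T)\ge c\,(b+T)W(x_0,e^{-T})$.
Since $h(x)\le(b+T)(1+\omega(x))$, the claim follows for $x\ne x_0$, and then for $x=x_0$ by
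continuity.
\end{proof}

\section{Expansion to all orders}\label{sec:exp}

In this section and the next, $\Omega$ is Lipschitz. We fix $k$ and $\tau\in(0,\frac12)$, and
parameters
\[
\sigma\in[\tfrac9{20},\tfrac12)\ \text{ with }\sigma>\tau,\qquad p\in[2,\infty),\qquad
\vartheta\in[6,2\pi).
\]
The values of $p$ and $\vartheta$ matter only in Section~\ref{sec:growth}. The number
$R\ge16\pi$ will be enlarged finitely many times. For $\ell\ge R$ let
\[
D_\ell=\{s\in\CC:|s|<\vartheta/\ell\},\qquad S=\{s\in\CC\setminus\{0\}:\re(1/s)>R\},\qquad
Z_\ell=D_\ell\cup S .
\]
On $Z_\ell$ we have $|s|\le2\pi/R\le\frac18$. A dot denotes $\partial_\ell$, and $[s^n]$ denotes
the $n$-th Taylor coefficient at $s=0$. Constants do not depend on $\ell$, $s$ or $n$.

A \emph{family of rate $c>0$} is a bounded $C^1$ map $(\ell,s)\mapsto F_\ell(s)$, defined for
$\ell\ge R$ and $s\in Z_\ell$ and with values in a Banach space, which is holomorphic in $s$
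and satisfies $\|\dot F_\ell(s)\|\le Ce^{-c\ell}$. It has a holomorphic \emph{limit}
$F_\infty$ on $Z_\infty:=S$. By Cauchy's estimates it also has \emph{coefficients}
\begin{equation}\label{eq:coef}
f_n=[s^n]F_\infty:=\lim_{\ell\to\infty}[s^n]F_\ell=[s^n]F_R+\int_R^\infty[s^n]\dot F_\ell\,d\ell .
\end{equation}

Let $P$ be multiplication by $1_\Omega$. We use the following known result \cite{Tr}:
\begin{equation}\label{eq:mult}
P\text{ is bounded on the Besov space }B^\gamma_{q,2}(\R^N)\quad
\text{for }2\le q<\infty,\ |\gamma|<1/q .
\end{equation}
Recall that $B^\gamma_{2,2}=H^\gamma$. We put
\[
X^\gamma=\{u\in H^\gamma(\R^N;\CC):u=Pu\},\qquad Y=X^\sigma\cap B^{1/(2p)}_{p,2}(\R^N).
\]
Fix $\psi\in C^\infty(\R)$ with $0\le\psi'\le1$, $\psi(x)=x$ for $x\le-1$ and $\psi(x)=0$ for
$x\ge1$. The frozen symbol and operator are
\[
a_{s,\ell}(y)=a_s\bigl(\ell+\psi(y-\ell)\bigr),\qquad A=A_{s,\ell}=P\,a_{s,\ell}(L)P .
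\]
For $|\xi|\le1$ the symbol is bounded by $2|\log|\xi||\,|\xi|^{-1/4}\in L^2(B_1)$, and
$\|\hat u\|_\infty\le C\|u\|_2$ for $u\in X^0$. So $A$ is bounded on $X^\gamma$ for
$0\le\gamma\le\sigma$, holomorphic in $s$ and $C^1$ in $\ell$. It is symmetric for the bilinear
pairing, and real for real $s$. The main result of this section is the following.

\begin{thm}\label{thm:fam}
For large $R$ there are families $E=E_\ell(s)\in\CC$ and $v=v_\ell(s)\in X^\tau$ with the
following properties.
\begin{enumerate}
\item[(i)] For small $s>0$ we have $E_\infty(s)=E_{k,s}$, and $v_\infty(s)$ is a corresponding
real normalized eigenfunction.
\item[(ii)] For $\ell\ge R$ and $s\in D_\ell$ we have $\la v,v\ra=1$, $E=\la Av,v\ra$ and
\[
\|v\|_Y\le C,\qquad\|\dot v\|_2\le Ce^{-\ell/5},\qquad
|\dot E|+\|(A-E)v\|_2\le Ce^{-2\ell/5}.
\]
\end{enumerate}
\end{thm}

We first collect properties of families. We need the Nevanlinna--Sokal theorem \cite{So}: if a
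holomorphic function $F$ on $S$ satisfies $|F(s)-\sum_{j<n}f_js^j|\le C^{n+1}n!|s|^n$ for all
$n$ and all $s\in S$, then $\mathcal B(t)=\sum f_nt^n/n!$ extends holomorphically to a
neighborhood of $[0,\infty)$, and $F(s)=\frac1s\int_0^\infty e^{-t/s}\mathcal B(t)\,dt$ on $S$.

\begin{lemma}\label{lem:fam}
Let $F$ be a family of rate $c$.
\begin{enumerate}
\item[(a)] For $n\ge0$, $R\le\ell\le\infty$ and $s\in Z_\ell$,
\[
\Bigl\|F_\ell(s)-\sum_{j<n}s^j\,[s^j]F_\ell\Bigr\|\le C\,(n+1)!\,\Bigl(\frac{|s|}{c\vartheta}\Bigr)^n .
\]
In particular, $\|F_\ell(s)-f_0\|\le C(|s|+e^{-c\ell})$.
\item[(b)] The quotient $(F_\ell(s)-F_\ell(0))/s$ is a family of every rate less than $c$. If
$F$ has values in $\CC^d$ and $\Phi$ is holomorphic near $f_0$, then $\Phi(F)$ is a family of
rate $c$ after $R$ is enlarged.
\item[(c)] If $F$ is scalar and all $f_n$ vanish, then $F_\infty=0$, and
$|F_\ell|\le C\ell^2e^{-c\ell}$ on $D_\ell$.
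\end{enumerate}
\end{lemma}

\begin{proof}
If $f$ is holomorphic with $\|f\|\le1$ on $Z_\ell$, then
\begin{equation}\label{eq:taylor}
\Bigl\|f(s)-\sum_{j<n}s^j\,[s^j]f\Bigr\|\le(n+1)(|s|\ell/\vartheta)^n\qquad\text{on }Z_\ell .
\end{equation}
Outside $D_\ell$ this follows from Cauchy's estimates. In $D_\ell$ it follows from these
estimates and the maximum principle, applied to the remainder divided by $s^n$. We apply
\eqref{eq:taylor} to $F_R$ and $\dot F_\ell$ and use
$\int_0^\infty e^{-c\ell}\ell^nd\ell=n!\,c^{-n-1}$. This gives (a). Part (b) follows from
\eqref{eq:taylor} with $n=1$, the last claim in (a) and the chain rule.

In (c), $F_\infty=0$ by the Nevanlinna--Sokal theorem. Let $n=\lfloor c\ell\rfloor$ and
$s\in D_\ell$. For $j<n$ we have $[s^j]F_\ell=-\int_\ell^\infty[s^j]\dot F_t\,dt$, so
\[
\bigl|s^j\,[s^j]F_\ell\bigr|\le C\int_\ell^\infty e^{-ct}(t/\ell)^n\,dt\le C\,n!\,(c\ell)^{-n}.
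\]
With (a) and Stirling's formula we get
$|F_\ell(s)|\le C(n+1)!\,(c\ell)^{-n}\le C\ell^2e^{-c\ell}$.
\end{proof}

Multiple eigenvalues are handled by the reduction process of Rellich and Kato
\cite[Chapter II]{Ka}, which works for families as well.

\begin{lemma}\label{lem:rellich}
Let $H$ be a family of rate $c$ of complex symmetric $d\times d$ matrices, real for real $s$,
and let $c'<c$. For large $R$ there is a family $U$ of rate $c'$, real for real $s$, such that
$U^TU=1$ and the limit of $U^THU$ is diagonal.
\end{lemma}

\begin{proof}
We use induction on $d$. If all coefficients $h_n$ of $H$ are multiples of the identity, then
$U=1$ works by Lemma~\ref{lem:fam}(c). Otherwise let $h_j$ be the first one which is not.
Applying Lemma~\ref{lem:fam}(b) $j$ times gives a symmetric family $\tilde H$ with limit
$s^{-j}(H_\infty-\sum_{i<j}h_is^i)$ and zeroth coefficient $h_j$. Let $b_1,\dots,b_d$ be a real
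orthonormal eigenbasis of $h_j$. For a symmetric matrix $Q$ near $h_j$, let $V(Q)$ have the
columns $\pi_i(Q)b_i$, where $\pi_i(Q)$ is the Riesz projection of $Q$ for a small circle around
the eigenvalue belonging to $b_i$. The map $\Phi=V(V^TV)^{-1/2}$ is holomorphic, real for real
$Q$, and $\Phi^T\Phi=1$. Moreover $\Phi(Q)^TQ\,\Phi(Q)$ is block diagonal, with one block for
each eigenspace of $h_j$. So the limit of $\Phi(\tilde H)^TH\Phi(\tilde H)$ is block diagonal
with at least two blocks. We apply the induction hypothesis to the diagonal blocks of this
family. Each of the finitely many steps lowers the rate by an arbitrarily small amount.
\end{proof}

The next lemma is a commutator estimate in the spirit of Rochberg and Weiss \cite{RW}.

\begin{lemma}\label{lem:comm}
Let $2\le q<\infty$ and $0\le\gamma<1/q$. Let $m=e^f$, where $f\in C^\infty(\R;\CC)$ is
constant on $(-\infty,0]$ and near $+\infty$, and $|f^{(j)}|\le\kappa$ for $1\le j\le N+1$. If
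$\kappa$ is small, then $m(L)^{-1}Pm(L)-P$ has norm at most $C\kappa$ on $B^\gamma_{q,2}$. The
smallness condition and $C$ depend only on $\Omega$, $q$ and $\gamma$.
\end{lemma}

\begin{proof}
Let $(\Delta_j)_{j\ge0}$ be a smooth dyadic Littlewood--Paley decomposition, and let
$\gamma<\gamma'<1/q$. By \eqref{eq:mult} with the exponents $\pm\gamma'$, the operator
$\Delta_iP\Delta_j$ has norm at most $C2^{-\gamma'|i-j|}$ on $L^q$. With $f_j=f(2j\log2)$ we can
write $m(L)^{\pm1}\Delta_j=e^{\pm f_j}(1+T_j^\pm)\Delta_j$, where $T_j^\pm$ is the convolution
with a kernel of $L^1$ norm at most $C\kappa$. Since $|f_i-f_j|\le2\kappa|i-j|$,
\[
\|\Delta_i(m(L)^{-1}Pm(L)-P)\Delta_j\|_{L^q\to L^q}
\le C\kappa\,(1+|i-j|)\,e^{2\kappa|i-j|}\,2^{-\gamma'|i-j|}.
\]
For small $\kappa$, the right side times $2^{\gamma|i-j|}$ has sum at most $C\kappa$ over $i-j$.
Schur's test gives the claim.
\end{proof}

Let $e_1,\dots,e_d$ be a real orthonormal basis of the eigenspace of $\lambda_{k,L}$. Let $\cC$
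be a circle centered at $\lambda_{k,L}$ whose closed disc contains no other eigenvalue of
\eqref{eq:log}.

\begin{lemma}\label{lem:res}
Let $R$ be large, $\ell\ge R$, $s\in Z_\ell$ and $z\in\cC$. Then $(A-z)^{-1}$ exists and is
uniformly bounded on $X^0$, $X^\tau$ and $X^\sigma$. The projection
$\Pi=-\frac1{2\pi i}\oint_{\cC}(A-z)^{-1}dz$ has rank $d$ and is uniformly bounded from $X^0$ to
$Y$. Moreover $e_i\in X^\sigma$, and $\|\Pi e_i-e_i\|_2\to0$ as $R\to\infty$, uniformly in
$\ell$ and $s$.
\end{lemma}

\begin{proof}
For $s\in Z_\ell$ and $1\le y\le\ell$ we have
\begin{equation}\label{eq:symbol}
\frac{1+|a_s'(y)|}{|a_s(y)|}=\frac{|s|}{|e^{sy}-1|}+\frac{|s|}{|1-e^{-sy}|}
\le C\Bigl(\frac1y+\frac1R\Bigr).
\end{equation}
Indeed, if $|sy|<\vartheta$, both denominators are at least $c|sy|$, since $\vartheta<2\pi$.
Otherwise $s\in S$, so $|s|R<1$ and $\re(sy)=y|s|^2\re(1/s)\ge|s|R$. Then both denominators are
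at least $1-e^{-|s|R}\ge|s|R/2$.

Let $M$ be large and $R\ge M+2$. For $z$ in the closed disc bounded by $\cC$ put
\[
m(y)=a_{s,\ell}\bigl(M-\psi(M-y)\bigr)-z .
\]
Only values of $a_s$ on $[M,\ell]$ occur here, and $a_s^{(j)}=s^{j-1}a_s'$. By
\eqref{eq:symbol}, $|m|\ge1$, and Lemma~\ref{lem:comm} applies to $m$ and $1/m$ with
$\kappa=C/M$. So both products of $Pm(L)P$ and $Pm(L)^{-1}P$ differ from the identity by
$O(1/M)$ on each of $X^0$, $X^\tau$, $X^\sigma$ and $Y$. The operator $Pm(L)^{-1}P$ is uniformly
bounded on these spaces. We fix $M$ so large that $G=(Pm(L)P)^{-1}$ exists and is uniformly
bounded on all four. It is holomorphic in $z$.

Write $A-z=Pm(L)P+T$. The symbol of $T$ is supported in a fixed ball and bounded in $L^2$. Hence
$T:X^0\to Y$ is uniformly bounded, $T$ is compact on $X^0$, and $A-z$ is Fredholm of index zero
on $X^0$.

Consider sequences with $R_n\to\infty$, admissible $\ell_n,s_n$, and $z_n\to z$ in $\cC$.
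Suppose that $u_n$ is bounded in $X^0$ and that $f_n=(A_n-z_n)u_n$ converges in $X^0$ to some
$f\in X^\sigma$. Since
\[
u_n=G_n(f_n-f)+G_n(f-T_nu_n),
\]
a subsequence of $u_n$ converges in $X^0$ to some $u\in X^\sigma$. Testing with
$C_c^\infty(\Omega)$ shows that $u$ is the unique weak solution of $(\loglap-z)u=f$ in $\Omega$.
The case $f=0$ proves by contradiction that $\|u\|_2\le C\|(A-z)u\|_2$ for large $R$. So
$(A-z)^{-1}$ exists and is uniformly bounded on $X^0$. The identities
\[
(A-z)^{-1}=G-GT(A-z)^{-1},\qquad\Pi=\frac1{2\pi i}\oint_{\cC}GT(A-z)^{-1}dz
\]
give the other bounds.

The case of general $f$, and the density of $X^\sigma$ in $X^0$, show that $\Pi_n$ converges
strongly to the orthogonal projection $\Pi_0$ onto the span of the $e_i$. In particular
$\Pi_ne_i\to e_i$, and so $e_i\in X^\sigma$. The $\Pi_n$ and $\Pi_0$ map the unit ball of $X^0$
into one compact set. Therefore $(\Pi_n-\Pi_0)\Pi_n$ and $(\Pi_n-\Pi_0)\Pi_0$ tend to $0$ in
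norm. For large $n$ each of the two projections is thus injective on the range of the other,
and the ranks agree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fam}]
The function
\begin{equation}\label{eq:adot}
\dot a_{s,\ell}(y)=a_s'\bigl(\ell+\psi(y-\ell)\bigr)\bigl(1-\psi'(y-\ell)\bigr)
\end{equation}
vanishes for $y\le\ell-1$ and is bounded by $e^{2\pi\ell/R}$. For $u,u'\in X^\sigma$ and
$\gamma\in\{0,\tau\}$ it follows that
\[
|\la\dot Au,u'\ra|\le Ce^{(\frac{2\pi}R-\sigma)\ell}\|u\|_{H^\sigma}\|u'\|_{H^\sigma},\qquad
\|\dot Au\|_{H^\gamma}\le Ce^{(\frac{2\pi}R-\frac{\sigma-\gamma}2)\ell}\|u\|_{H^\sigma}.
\]
The resolvent is symmetric, and its derivative is $-(A-z)^{-1}\dot A(A-z)^{-1}$. We integrate
over $\cC$ against $1$ and $z$, and use Lemma~\ref{lem:res}. For large $R$, this shows that the
symmetric matrices
\[
Q=(\la\Pi e_i,e_j\ra)_{ij}=(\la\Pi e_i,\Pi e_j\ra)_{ij},\qquad Q'=(\la A\Pi e_i,e_j\ra)_{ij}
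\]
are families of a rate larger than $\frac25$. It also shows that $\Pi e_i$ is a family in
$X^\tau$, and a family of rate $\frac15$ in $X^0$. The matrix $Q$ is close to the identity.
Apply Lemma~\ref{lem:rellich} to $Q^{-1/2}Q'Q^{-1/2}$ with some $c'>\frac25$, and put
\[
(v_1,\dots,v_d)=(\Pi e_1,\dots,\Pi e_d)\,Q^{-1/2}U,\qquad H=U^TQ^{-1/2}Q'Q^{-1/2}U .
\]
The $v_i$ are bounded in $Y$ and form a basis of the range of $\Pi$. They satisfy
$\la v_i,v_j\ra=\delta_{ij}$ and $Av_i=\sum_jH_{ij}v_j$. The off-diagonal entries of $H$ have
limit zero, and hence zero coefficients by Lemma~\ref{lem:fam}(a). By
Lemma~\ref{lem:fam}(c), they are $O(e^{-2\ell/5})$ on $D_\ell$. So each pair $(H_{ii},v_i)$
satisfies (ii).

Let $s\in S$ be real and let $\ell\to\infty$. The limits of the $v_i$ are real and orthonormal,
and they lie in $X^\sigma$, hence in $\cH^s_0(\Omega)$. They are Dirichlet eigenfunctions of
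$a_s(L)$, and their eigenvalues $H_{ii,\infty}(s)$ lie in the closed disc bounded by $\cC$. By
Lemma~\ref{lem:first}, for small $s$ this disc contains exactly $d$ of the numbers $E_{j,s}$,
counted with multiplicity, and $E_{k,s}$ is among them. By Lemma~\ref{lem:fam}(a) and (c), the
difference of two of the functions $H_{ii,\infty}$ either vanishes identically or has a fixed
sign for small $s>0$. So one index $i$ gives $H_{ii,\infty}(s)=E_{k,s}$ for all small $s>0$. We
take $E=H_{ii}$ and $v=v_i$.
\end{proof}

\section{Growth of the coefficients}\label{sec:growth}

In this section we assume (N) and prove Theorem~\ref{thm:A}(iii). We fix $p$ so large that
\[
\beta:=\min\Bigl\{\frac1{20},\ \Bigl(1+\frac\alpha{12N+36}\Bigr)\Bigl(1-\frac2p\Bigr)-1\Bigr\}>0 .
\]
Then we put $\eps=\beta/20$ and fix $\vartheta\in[6,2\pi)$ with $(1+\eps)\vartheta>2\pi$. Let $E$
and $v$ be given by Theorem~\ref{thm:fam}. For $s\in D_\ell$ we define $m=a_{s,\ell}-E_\ell(s)$,
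\[
w(\xi)=m(2\log|\xi|)\,\hat v(\xi)\hat v(-\xi),\qquad
c(h)=\la m(L)v,\,v(\cdot+h)-v\ra=\int_{\R^N}(\cos h\cdot\xi-1)\,w(\xi)\,d\xi .
\]
Since $|s|\ell<2\pi$, each derivative $m^{(j)}$ with $j\ge1$ is uniformly bounded on
$[-1,\infty)$. The bound for $v$ in $Y$ therefore gives
\begin{equation}\label{eq:apriori}
\|m(L)v\|_2+\|m(L)v\|_p+\|v\|_p\le C,\qquad|c(h)|\le C|h|^{4/5}.
\end{equation}

The key point is that $c$ is almost linear along rays. This plays the role of a Pohozaev
identity; compare the use of dilations in \cite{RS,Sen}. We need it uniformly for complex
symbols, and we prove it without any boundary asymptotics of $v$.

\begin{lemma}\label{lem:flux}
For $\theta\in S^{N-1}$, $s\in D_\ell$ and $e^{-2\ell/3}\le t\le t'\le1$,
\[
\Bigl|\frac{c(t'\theta)}{t'}-\frac{c(t\theta)}t\Bigr|\le C\,(t')^\beta .
\]
\end{lemma}

\begin{proof}
By dyadic summation we may assume $t'\le2t$. Let $r=t^{1/(12N+36)}$, so that $t\le r^3$.

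We first construct a cutoff which selects the part of $\partial\Omega$ where $\theta$ points
inward. Fix $\chi\in C_c^\infty(\R^N;[0,1])$ with $\chi=1$ near $\overline\Omega$, and let
$\eta_0=\chi\min\{1,(\theta\cdot\nu_r)^-/r\}$. Its Lipschitz constant is at most $Cr^{-2}$, and
\begin{equation}\label{eq:eta}
(1-\eta_0)(\theta\cdot\nu)^-+\eta_0\,(\theta\cdot\nu)^+\le r+|\nu-\nu_r|
\qquad\text{on }\partial\Omega .
\end{equation}
Let $\eta$ be the mollification of $\eta_0$ at scale $r^3$. Then $0\le\eta\le1$,
$|\eta(x')-\eta_0(x)|\le Cr$ for $|x'-x|\le2t$, and
\begin{equation}\label{eq:etahat}
\int\la\zeta\ra^3|\hat\eta(\zeta)|\,d\zeta\le Cr^{-3(N+3)}=Ct^{-1/4}.
\end{equation}
For $h\in\{t\theta,t'\theta\}$ put
\[
b_+=(1-\eta)\,1_{\Omega^c}\,1_\Omega(\cdot+h),\qquad b_-=\eta\,1_{\Omega^c}\,1_\Omega(\cdot-h).
\]
The derivative of $1_\Omega$ in the direction $\theta$ is the measure $-\theta\cdot\nu\,dS$.
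Integrating it along segments gives
\[
\int(b_++b_-)\,dx\le\int_0^{|h|}\!\!\int_{\partial\Omega}
\bigl[(1-\eta(x-u\theta))(\theta\cdot\nu)^-+\eta(x+u\theta)(\theta\cdot\nu)^+\bigr]dS(x)\,du
\le Ctr^\alpha,
\]
by \eqref{eq:eta} and (N).

Let $f=m(L)v$ and $g=(1-P)f$. By H\"older's inequality and \eqref{eq:apriori},
\begin{align*}
\bigl|\la g,v(\cdot+h)\ra-\la\eta g,\,v(\cdot+h)-v(\cdot-h)\ra\bigr|
&=\bigl|\la b_+g,v(\cdot+h)\ra+\la b_-g,v(\cdot-h)\ra\bigr|\\
&\le C(tr^\alpha)^{1-2/p}\le Ct^{1+\beta}.
\end{align*}
Moreover $\la g,v\ra=0$, $\|Pf\|_2=\|(A-E)v\|_2\le Ce^{-2\ell/5}\le Ct^{3/5}$, and
$\|v(\cdot\pm h)-v\|_2\le Ct^{9/20}$. Hence
$c(h)=\la\eta f,\,v(\cdot+h)-v(\cdot-h)\ra+O(t^{1+\beta})$, and so
\[
\frac{c(t'\theta)}{t'}-\frac{c(t\theta)}t=\la\eta f,q(D)v\ra+O(t^\beta),\qquad
q(\xi)=2i\Bigl(\frac{\sin t'\theta\cdot\xi}{t'}-\frac{\sin t\theta\cdot\xi}t\Bigr).
\]
The symbol $q$ is odd, $|\nabla q(\xi)|\le C(t|\xi|)^{1/2}$, and
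$|q(\xi)|\le Ct^{1/2}|\xi|^{3/2}$.

Write $m(2\log|\xi|)=m_0(\xi)+m_1(\xi)$ with $m_1(\xi)=m(2\log^+|\xi|)$. The symbol $m_0$ is
supported in $\overline{B_1}$ and bounded in $L^2$. By \eqref{eq:etahat},
\[
|\la\eta\,m_0(D)v,q(D)v\ra|\le\|\eta\,m_0(D)v\|_{H^2}\|q(D)v\|_{H^{-2}}\le Ct^{1/4}.
\]
For the other part, symmetrization in the two frequencies gives
\[
\la\eta\,m_1(D)v,q(D)v\ra=\frac{(2\pi)^{-N/2}}2\iint\hat\eta(-\xi-\xi')
\bigl[m_1(\xi)q(\xi')+m_1(\xi')q(\xi)\bigr]\hat v(\xi)\hat v(\xi')\,d\xi\,d\xi' .
\]
As $m_1$ is even and $q$ is odd, the bracket equals
\[
m_1(\xi)\bigl(q(\xi')-q(-\xi)\bigr)+\bigl(m_1(\xi')-m_1(-\xi)\bigr)q(\xi).
\]
We have $|m_1|\le C\log(2+|\xi|)$ and $|\nabla m_1|\le C\la\xi\ra^{-1}$. With $\zeta=\xi+\xi'$,
Peetre's inequality therefore bounds the bracket by
\[
Ct^{1/2}\la\zeta\ra^2\la\xi\ra^{2/3}\le Ct^{1/2}\la\zeta\ra^3\la\xi\ra^{1/3}\la\xi'\ra^{1/3}.
\]
By Young's inequality and \eqref{eq:etahat}, the double integral is at most
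$Ct^{1/4}\|v\|_{H^{1/3}}^2$ in absolute value. This proves the lemma.
\end{proof}

Let $\bar c(t)=\bar c_{s,\ell}(t)$ be the mean of $c(t\theta)$ over $\theta\in S^{N-1}$, and let
$\varkappa>0$ be the mean of $\int_0^\infty(1-\cos r\theta_1)r^{-2}dr$. We define a holomorphic
function on $D_\ell$ by
\[
\gamma_\ell(s)=-\frac{\bar c_{s,\ell}(t_\ell)}{\varkappa\,t_\ell},\qquad t_\ell=e^{-\ell/20}.
\]
It is uniformly bounded, by Lemma~\ref{lem:flux} with $t'=1$. We use that lemma for
$e^{-2\ell/3}\le t\le1$ and \eqref{eq:apriori} for the other $t$, and obtain
\begin{equation}\label{eq:linear}
|\bar c(t)+\varkappa\gamma_\ell(s)\,t|\le C\bigl(t^{1+\beta}+te^{-\eps\ell}+e^{-8\ell/15}\bigr)
\qquad\text{for all }t>0 .
\end{equation}
This determines the tail of $w$. Indeed, let $B$ be a smooth radial function on $\R^N$ which
vanishes near $0$ and is constant near infinity. Then
$B(\xi)=\int b(h)(\cos h\cdot\xi-1)\,dh$, where the radial Schwartz function $b$ is a multiple
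of the Fourier transform of $B-B(\infty)$. For every $\gamma\in\CC$ and $\rho>0$, Fubini's
theorem gives
\begin{equation}\label{eq:tail}
\int_{\R^N}B(\xi/\rho)\,w(\xi)\,d\xi-\frac\gamma\rho\int_0^\infty B(r)\frac{dr}{r^2}
=\int_{\R^N}b(h)\Bigl[\bar c\Bigl(\frac{|h|}\rho\Bigr)+\varkappa\gamma\frac{|h|}\rho\Bigr]dh .
\end{equation}

From now on $\lambda=\lambda_{k,L}$, and $\phi=\phi_{k,L}$ is the zeroth coefficient of $v$. By
Lemmas~\ref{lem:first} and \ref{lem:fam}(a), $\phi$ is a real normalized eigenfunction for
$\lambda$, and $\lambda$ is the zeroth coefficient of $E$.

\begin{lemma}\label{lem:gamma}
The limit $\Gamma_k$ in \eqref{eq:Gamma} exists in $(0,\infty)$. For $\ell\ge2R$ and
$s\in D_\ell$,
\[
|\gamma_\ell(s)-\gamma_{\ell/2}(s)|\le Ce^{-\eps\ell/2},\qquad|\gamma_\ell(s)-\Gamma_k|\le C/\ell .
\]
\end{lemma}

\begin{proof}
Let $\ell\le\ell'\le2\ell$ and $s\in D_{\ell'}$. By Theorem~\ref{thm:fam}(ii), the quantities
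\[
\|v_\ell-v_{\ell'}\|_2,\qquad|E_\ell-E_{\ell'}|,\qquad\|(a_{s,\ell}-a_{s,\ell'})(L)v_\ell\|_2
\]
are $O(e^{-\ell/5})$. Hence $|\bar c_{s,\ell}-\bar c_{s,\ell'}|\le Ce^{-\ell/5}$. We use this at
$t_\ell$, and we apply Lemma~\ref{lem:flux} with $\ell'$ between $t_{\ell'}$ and $t_\ell$. This
gives $|\gamma_\ell-\gamma_{\ell'}|\le Ce^{-\eps\ell}$ on $D_{\ell'}$. So $\gamma_\ell(0)$
converges exponentially fast to a number $\Gamma$. Write $\gamma_\ell$ as a telescoping sum over
$\ell,\ell/2,\ell/4,\dots$ and apply the Schwarz lemma to each term on its own disc. We get
$|\gamma_\ell(s)-\gamma_\ell(0)|\le C|s|$, and hence $|\gamma_\ell(s)-\Gamma|\le C/\ell$.

Now take $s=0$ and let $\ell\to\infty$ in \eqref{eq:linear}. For
$w=(2\log|\xi|-\lambda)|\hat\phi|^2$ we obtain $|\bar c(t)+\varkappa\Gamma t|\le Ct^{1+\beta}$.
By \eqref{eq:tail},
\begin{equation}\label{eq:tail0}
\rho\int_{\R^N}B(\xi/\rho)\,w(\xi)\,d\xi=\Gamma\int_0^\infty B(r)\frac{dr}{r^2}+O(\rho^{-\beta}).
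\end{equation}
This $w$ is nonnegative for large $|\xi|$. Enclosing $1_{\{r>1\}}$ between smooth functions $B$
shows that the limit \eqref{eq:Gamma} exists and equals $\Gamma\ge0$.

Suppose that $\Gamma=0$. Then \eqref{eq:tail0} gives
$\int_{|\xi|>\rho}|\hat\phi|^2=O(\rho^{-1-\beta})$. So $\phi$ and $g=(\loglap-\lambda)\phi$ lie
in $H^{\sigma'}(\R^N)$ for some $\sigma'\in(\frac12,1)$. Put $\phi_r=\phi(\cdot/r)$ and
$g_r=g(\cdot/r)$. Then $(\loglap-\lambda)\phi_r=g_r-2\log r\,\phi_r$, and therefore
\[
2\log r\,\la\phi,\phi_r\ra=\la\phi,g_r\ra-\la g,\phi_r\ra
=\Bigl(\int_{r\Omega\setminus\Omega}-\int_{\Omega\setminus r\Omega}\Bigr)(g_r-g)(\phi_r-\phi)\,dx .
\]
Here we used that $g=0$ in $\Omega$ and $\phi=0$ outside. By interpolation between $L^2$ and
$H^1$, both $g_r-g$ and $\phi_r-\phi$ are $O(|r-1|^{\sigma'})$ in $L^2_{loc}$ as $r\to1$. So the
right side is $o(|r-1|)$, while the left side is asymptotic to $2(r-1)$. This contradiction
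shows that $\Gamma>0$.
\end{proof}

\begin{prop}\label{prop:growth}
As $n\to\infty$, the coefficient $[s^n]E_\infty$ is given by the right side of
\eqref{eq:growth}.
\end{prop}

\begin{proof}
We first compute $\dot E$ on $D_\ell$ for large $\ell$. Since $\la v,\dot v\ra=0$,
Theorem~\ref{thm:fam}(ii) gives
\[
\dot E=\la\dot Av,v\ra+2\la(A-E)v,\dot v\ra=\la\dot Av,v\ra+O(e^{-3\ell/5}).
\]
By \eqref{eq:adot}, $\la\dot Av,v\ra=\int B(e^{-\ell/2}\xi)\,w(\xi)\,d\xi$ with
\[
B(\xi)=\frac{a_s'(\ell+\psi(x))}{a_s(\ell+\psi(x))-E_\ell(s)}\,(1-\psi'(x)),\qquad x=2\log|\xi| .
\]
This function vanishes for $x\le-1$ and is constant for $x\ge1$. By \eqref{eq:symbol}, it is
uniformly bounded together with each of its derivatives. So the associated $b$ is bounded in the
Schwartz class, and we may insert \eqref{eq:linear} in \eqref{eq:tail} with $\rho=e^{\ell/2}$. In
the main term we then replace $\gamma_\ell,E_\ell$ by $\gamma_{\ell/2},E_{\ell/2}$, using
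Lemma~\ref{lem:gamma} and the bound for $\dot E$. The result is
\begin{equation}\label{eq:Edot}
\dot E_\ell(s)=e^{-\ell/2}\int_{-1}^\infty F_\ell\bigl(s,\ell+\psi(x)\bigr)\,d\mu(x)
+O\bigl(e^{-(1+\eps)\ell/2}\bigr)\qquad\text{on }D_\ell,
\end{equation}
where
\[
d\mu(x)=\tfrac12(1-\psi'(x))\,e^{-x/2}dx,\qquad
F_\ell(s,y)=\frac{\gamma_{\ell/2}(s)\,a_s'(y)}{a_s(y)-E_{\ell/2}(s)}
=\frac{s\,\gamma_{\ell/2}(s)}{1-e^{-s(y-\kappa(s))}},
\]
and $\kappa(s)=s^{-1}\log(1+sE_{\ell/2}(s))$. The substitution $u=x-\psi(x)$ shows that
\begin{equation}\label{eq:mu}
\int_{-1}^\infty e^{\psi(x)/2}\,d\mu(x)=\frac12\int_0^\infty e^{-u/2}du=1 .
\end{equation}

The functions $\gamma_{\ell/2}$ and $\kappa$ are holomorphic in the larger disc $|s|<12/\ell$.
There $\kappa=\lambda+O(1/\ell)$ by Lemma~\ref{lem:fam}(a), so $\kappa'=O(1)$ for
$|s|\le3\pi/\ell$. Let $y\in[\ell-1,\ell]$. The function $F_\ell(\cdot,y)$ is uniformly bounded
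on the circle $|s|=3\pi/\ell$. By Rouch\'e's theorem, its only poles inside this circle are two
simple ones, given by $s(y-\kappa(s))=\pm2\pi i$. Their positions and residues are
\[
s_\pm=\pm\frac{2\pi i}{y-\lambda}\bigl(1+O(\ell^{-2})\bigr),\qquad
\frac{s_\pm}{y-\lambda}\bigl(\Gamma_k+O(\ell^{-1})\bigr).
\]
For large $n$ and $\ell\ge n$, the residue theorem therefore gives
\begin{equation}\label{eq:res}
[s^n]F_\ell(\cdot,y)=-\frac{(y-\lambda)^{n-1}}{(2\pi)^n}
\Bigl(2\Gamma_k\cos\frac{n\pi}2+O\Bigl(\frac1n\Bigr)\Bigr)
+O\Bigl(\Bigl(\frac\ell{3\pi}\Bigr)^n\Bigr).
\end{equation}

We now use \eqref{eq:coef} for $E$, and we call a term negligible if it is
$O(q^nn!\,\pi^{-n})$ for some $q<1$. By Cauchy's estimates and $|\dot E|\le Ce^{-2\ell/5}$, the
term $[s^n]E_R$ and the range $R\le\ell\le n$ contribute $O(ne^{-2n/5}(n/6)^n)$. This is
negligible because $\pi e^{3/5}<6$. The error in \eqref{eq:Edot} and the last error in
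\eqref{eq:res} contribute at most
\[
C\int_0^\infty\Bigl[e^{-(1+\eps)\ell/2}\Bigl(\frac\ell\vartheta\Bigr)^n
+e^{-\ell/2}\Bigl(\frac\ell{3\pi}\Bigr)^n\Bigr]d\ell
\le C\,n!\Bigl[\Bigl(\frac2{(1+\eps)\vartheta}\Bigr)^n+\Bigl(\frac2{3\pi}\Bigr)^n\Bigr],
\]
which is negligible by the choice of $\vartheta$. Finally, uniformly in $x\ge-1$,
\[
\int_n^\infty e^{-\ell/2}(\ell+\psi(x)-\lambda)^{n-1}d\ell
=e^{(\psi(x)-\lambda)/2}\,2^n(n-1)!\,\bigl(1+O(1/n)\bigr).
\]
Integrating against $\mu$ and using \eqref{eq:mu} gives the claim.
\end{proof}

\section{Completion of the proofs}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
We apply Theorem~\ref{thm:fam}, with $p$ and $\vartheta$ as in Section~\ref{sec:growth} if (N)
holds. For small $s>0$ we have $\lambda_{k,s}=1+sE_\infty(s)$, and we choose
$\phi_{k,s}=v_\infty(s)$. Put $\lambda_k^{(0)}=1$, $\lambda_k^{(n+1)}=[s^n]E_\infty$ and
$\phi_k^{(n)}=[s^n]v_\infty$. Lemma~\ref{lem:fam}(a) gives the estimate in (i), and it does so on
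all of $S$. So (ii) follows from the Nevanlinna--Sokal theorem. Lemma~\ref{lem:first} identifies
$\lambda_k^{(1)}$ and $\phi_k^{(0)}$. Testing the equations for $\phi_{k,s}$ and $\phi_{k,L}$
with each other gives
\[
\frac{E_{k,s}-\lambda_{k,L}}s\,\la\phi_{k,s},\phi_{k,L}\ra
=\Bigl\la\frac{a_s(L)-a_0(L)}s\,\phi_{k,s},\,\phi_{k,L}\Bigr\ra .
\]
Here $0\le(a_s(y)-y)/s\le\frac12y^2e^{sy^+}$, the quotient tends to $\frac12y^2$, and
$\phi_{k,s}\to\phi_{k,L}$ in $X^\tau$. Letting $s\to0^+$ gives the formula for
$\lambda_k^{(2)}$. Part (iii) follows from Lemma~\ref{lem:gamma} and
Proposition~\ref{prop:growth}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Parts (i) and (ii) follow from Lemma~\ref{lem:first} and Theorem~\ref{thm:dom}. For the last
claim in (ii), note that $\phi_{1,s}\to\phi_{1,L}$ pointwise in $\Omega$, because
$\lambda_{1,L}$ is simple. This convergence also gives the converse in (iii). If
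$\phi_{1,L}\in C_0(\Omega)$, then the $\phi_{k,s}$ are equicontinuous in $\Omega$ by
Lemma~\ref{lem:first}, and at the points of $\partial\Omega$ by (ii). The Arzel\`a--Ascoli
theorem completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Part (i) is Proposition~\ref{prop:up}, since $W(x_0,r)\to W(x_0)$ as $r\to0$. The two-sided
bound in (ii) follows from Propositions~\ref{prop:up} and \ref{prop:low} with $x_0=x$. Suppose
now that \eqref{eq:P} holds and that $W(x_0)>0$ for some $x_0\in\partial\Omega$. In the notation
of Section~\ref{sec:bdry}, we then have $\int_j^{j+1}\mu\,dt\le\frac12$ for infinitely many $j$.
For these $j$, \eqref{eq:omega} provides points $x_j\in\Omega$ with $|x_j-x_0|\le e^{-j}$ and
$\omega(x_j)\le C$. Proposition~\ref{prop:low} gives $\phi_{1,L}(x_j)\ge c\,W(x_0)$, so
$\phi_{1,L}\notin C_0(\Omega)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:D}]
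At every $x_0\in\partial\Omega$, the cone condition gives $\mu(t)\ge\tau$ for $t\ge t_0$, and the
sphere condition gives $\mu(t)\ge\frac12-Ce^{-t}$. Hence
$W(x_0,r)\le C(1+\log^+\frac1r)^{-\tau}$, with $\tau=\frac12$ in the second case. For $x\in\Omega$
we take $x_0$ with $|x-x_0|=\delta(x)$ and apply Theorems~\ref{thm:B} and \ref{thm:C}(i). If
$\Omega^c$ is a cone of aperture $\tau$ near $x_0$, then $\mu(t)=\tau$ for large $t$. Let
$x\to x_0$ along a ray in $\Omega$. Then $\delta(x)$ is comparable to $|x-x_0|$, and
Proposition~\ref{prop:low} gives
$\sup_s\phi_{1,s}(x)\ge\phi_{1,L}(x)\ge c\,(-\log\delta(x))^{-\tau}$.
\end{proof}

\end{document}
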